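\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\bf E}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lem}[1]{\medskip\noindent{\bf Lemma #1}\ }
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1}\ }
\newcommand{\pf}{\medskip{\bf Proof}\par}

\begin{document}
\title{On the whole spectrum of a random subgraph of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a random subgraph of the $n$-cube with an arbitrary edge probability $p=p(n)$. We find the asymptotics of its $k$-th largest eigenvalue for all $k=o(2^n)$ for which this eigenvalue is large. With probability tending to one, simultaneously for these $k$,
$$\lambda_k=(1+o(1))\Bigl(r_k+\frac{np(1-p)}{r_k}\Bigr),\qquad
r_k^2=\max\{np(1-p),\ \kappa_k-np,\ p^2\mu_k^2\},$$
where $\kappa_k$ is the typical $k$-th largest degree of $G$ and $\mu_k$ is the $k$-th largest eigenvalue of the cube. The case $k=1$ gives the asymptotics of Soshnikov and of Soshnikov and Sudakov. The case $k=2^{\alpha n}$ shows that Soshnikov's lower bound on the number of large eigenvalues has the right exponent. We also describe the bulk of the spectrum and the eigenvalues of bounded size.
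\end{abstract}

\section{Introduction and Formulation of Results}

Let $Q^n$ be the graph on $\{0,1\}^n$ whose edges join the vertices that differ in one coordinate. We obtain $G=G(Q^n,p)$ by keeping each edge independently with probability $p=p(n)\in(0,1)$. The connectivity and the giant component of $G$ are classical subjects (\cite{ES}, \cite{AKS}). Here we study the eigenvalues $\lambda_1\geq\ldots\geq\lambda_{2^n}$ of its adjacency matrix $A$. Since $G$ is bipartite, the spectrum is symmetric, and it is enough to describe its upper half.

Soshnikov \cite{S} proved that $\lambda_1=(1+o(1))\sqrt{\Delta(G)}$, where $\Delta(G)$ is the maximum degree, if $p\leq n^{-1+o(1)}$ is not exponentially small. The same theorem contains a one-sided estimate further down the spectrum: for $0<\alpha<1$, at least $2^{[\alpha n]}/(2n^2)$ eigenvalues exceed
$$(1-o(1))\sqrt{(1-\alpha)\,n\log 2/\log(p^{-1})}.$$
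Soshnikov and Sudakov \cite{SS} extended the first statement to all $p$, in the form $\lambda_1=(1+o(1))\max(\sqrt{\Delta(G)},np)$. This parallels the theorem of Krivelevich and Sudakov \cite{KS} on the Erd\H os--R\'enyi graph. A spectral concentration theorem for $G$, aimed at recovering the coordinates of the vertices, was recently proved in \cite{BMW}. To our knowledge, the asymptotics of $\lambda_k$ for general $k$ have not been determined before.

Let $\xi$ be a binomial random variable with parameters $n$ and $p$, and put
$$\kappa_k=\max\{j:\ 2^n\Pr(\xi\geq j)\geq k\}.$$
Let $\mu_1\geq\mu_2\geq\ldots$ be the eigenvalues of $Q^n$, that is, the numbers $n-2j$ with multiplicities $\binom nj$. For $k\leq 2^{n-1}$ define
\begin{equation}\label{def}
r_k=\max\{np(1-p),\ \kappa_k-np,\ p^2\mu_k^2\}^{1/2},\qquad
\Lambda_k=r_k+\frac{np(1-p)}{r_k}.
\end{equation}
The sequence $\Lambda_k$ is non-increasing, and $r_k\leq\Lambda_k\leq2r_k$. Our main result is part (i) below. Parts (ii) and (iii) are simpler and complete the picture.

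\medskip
\noindent{\bf Theorem} {\it Let $G=G(Q^n,p)$, where $p=p(n)\in(0,1)$ is arbitrary.

(i) Let $k_0=k_0(n)=o(2^n)$ be such that $\Lambda_{k_0}\to\infty$. For every $\eps>0$ there is $c=c(\eps)>0$ such that for all large $n$ and all $1\leq k\leq k_0$,
$$\Pr\bigl(|\lambda_k-\Lambda_k|>\eps\Lambda_k\bigr)\leq\exp(-c\,k\Lambda_k^2).$$
In particular, $\max_{k\leq k_0}|\lambda_k/\Lambda_k-1|\to0$ in probability.

(ii) If $np\to\infty$ and $p\to p_0\in[0,1]$, then the empirical distribution of the numbers $\lambda_k/\sqrt{np}$ converges weakly, in probability, to the free convolution of the centered Gaussian law of variance $p_0$ and the semicircle law of variance $1-p_0$.

(iii) Let $np\to0$, let $j\geq0$ be a fixed integer and $k=k(n)$. With probability tending to one, $\lambda_k\leq\sqrt j$ if $k\gg2^n(np)^{j+1}$, and $\lambda_k\geq\sqrt j$ if $k\ll2^n(np)^j$. Thus $\lambda_k=\sqrt j$ exactly when both conditions are imposed.}

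\rem{1} The condition $\Lambda_{k_0}\to\infty$ is automatic if $np$ is bounded away from zero. If $np\to0$ it says that $\kappa_{k_0}\to\infty$, and part (iii) deals with bounded $\kappa_k$. The only other regime is $np\to c\in(0,\infty)$ with $k$ of order $2^n$. There $G$ converges locally to a Poisson Galton--Watson tree, which determines the limiting spectral distribution \cite{BL}. For $k=1$ one has $\Lambda_1\sim\max(\sqrt{\kappa_1},np)$ whenever this tends to infinity, which is the asymptotics of \cite{S} and \cite{SS}. By the Borel--Cantelli lemma, $\lambda_k/\Lambda_k\to1$ with probability one along any sequence in (i) with $k\Lambda_k^2\gg\log n$.

\rem{2} Let $k=[2^{\alpha n}]$ with $0\leq\alpha<1$. Define $y\in(0,1]$ by
$$I(y):=\tfrac12\bigl((1+y)\log(1+y)+(1-y)\log(1-y)\bigr)=(1-\alpha)\log2.$$
Stirling's formula gives $\mu_k\sim yn$. If $p\to0$ is not exponentially small, it also gives $\kappa_k\sim(1-\alpha)n\log2/\log(p^{-1})$. Hence for $2^{-o(n)}\leq p\leq1/2$,
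$$\lambda_{[2^{\alpha n}]}=(1+o(1))\max\Bigl(\sqrt{\frac{(1-\alpha)\,n\log2}{\log(p^{-1})}},\ y\,np\Bigr).$$
So the estimate of \cite{S} is asymptotically sharp, and it stays sharp well beyond $p=n^{-1+o(1)}$. For $p=a/\sqrt{n\log n}$ the first term wins when $a^2<2I(y)/y^2$, a ratio which increases from $1$ to $2\log2$ on $(0,1]$. Thus for $1<a^2<2\log2$ the degrees govern the top of the spectrum, and the cube takes over from some $\alpha\in(0,1)$ on.

\rem{3} All three terms in (\ref{def}) are needed. If $p\sim a/\sqrt n$ and $\log(2^n/k)\sim b\sqrt n$, then
$$\lambda_k\sim\sqrt{np}\,(\rho+\rho^{-1}),\qquad \rho^2=\max\{1,\ h^{-1}(b/a),\ 2ab\},$$
where $h(x)=(1+x)\log(1+x)-x$ for $x\geq0$. The first term corresponds to the edge of the semicircle law. The second gives the eigenvalue created by a vertex of large degree, as in the work on Erd\H os--R\'enyi graphs \cite{BBK1}, \cite{ADK}, \cite{TY}. The third gives the outlier known for low rank deformations of Wigner matrices \cite{P}, \cite{BN}. These results do not apply to the cube, where $\E A$ has full or almost full rank, the degree is at most logarithmic in the number of vertices, and short cycles abound. A similar competition between extreme sites and the spectrum of the cube occurs in the quantum random energy model \cite{MW}.

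\rem{4} The separate treatment of large degrees goes back to \cite{KS}, \cite{S}, \cite{SS}. From \cite{BBK2} and \cite{ADK} we take the use of the non-backtracking matrix, and from \cite{BvH} the idea of counting walks by comparison with a small Wigner matrix. Talagrand's inequality was applied to eigenvalues in \cite{AKV} and \cite{M}. The main new ingredients are a count of long non-backtracking walks in the cube (Lemma 10) and an estimate that decouples $A-\E A$ from the extreme eigenspaces of the cube (Lemma 5).

\medskip
We write $a_n\ll b_n$ for $a_n=o(b_n)$ and $a_n\sim b_n$ for $a_n/b_n\to1$. The letters $c,C$ denote positive constants which may change from line to line and may depend on the parameters that are held fixed. Inequalities are claimed for large $n$. The notation $Z\preceq Z'$ means that $Z'-Z$ is positive semidefinite, and $\delta_x$ is the indicator vector of a vertex $x$.

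The Theorem is proved in Section 2. Two lemmas on counting walks are postponed to Section 3, and Section 4 lists some open questions.

\section{Proof of Theorem}

Put $N=2^n$, $d=np$ and $v=np(1-p)$. Let $Q$ be the adjacency matrix of $Q^n$ and write $A=pQ+W$. The entries $w_e$ of $W$ on the edges of $Q^n$ are independent and centered. They satisfy $0<|w_e|<1$, $\E|w_e|=2p(1-p)$ and $\E|w_e|^i\leq\E w_e^2=p(1-p)$ for $i\geq2$.

Most of the work is to show that for a single sequence $k=k(n)=o(N)$ with $\Lambda_k\to\infty$,
\begin{equation}\label{goal}
\lambda_k/\Lambda_k\to1\quad\text{in probability.}
\end{equation}
Fix such a sequence, write $r,\kappa,\mu$ for $r_k,\kappa_k,\mu_k$, and put
$$s=\log(N/k),\qquad Y=W/r,\qquad T=pQ/r.$$
Then $r\to\infty$, $s\to\infty$ and $s\leq n$. In proving (\ref{goal}) we may pass to subsequences. So we assume that
$$\sqrt v/r\to\sigma\in[0,1],\qquad p\mu/r\to\theta\in[0,1],$$
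whence $\Lambda_k/r\to1+\sigma^2$, and that one of the following cases occurs:
$$\text{(A)}\ \ s=o(r^2),\qquad\text{(B)}\ \ cr^2\leq s\leq r^2\log^{3/2}r,\qquad\text{(C)}\ \ s>r^2\log^{3/2}r.$$

We say that a random number is $o(k)$ if its ratio to $k$ tends to zero in probability. By Markov's inequality this holds for a non-negative variable whose mean is $O(Ne^{-(1+c)s})$. For a sequence of random matrices $Z$ define
$$\|Z\|_*=\inf\{a>0:\ Z\text{ has }o(k)\text{ singular values greater than }a\}.$$
This quantity satisfies the triangle inequality, vanishes on matrices of rank $o(k)$, and does not increase on passing to a submatrix.

\lem{1} {\it Fix $0<\eps<1$.

(i) $\Pr(\xi>d+(1+\eps)r^2)\leq e^{-(1+\eps/2)s}$. If $r^2=\kappa-d$, then $\Pr(\xi\geq d+(1-\eps)r^2)\geq e^{-(1-\eps/2)s}$.

(ii) We have $cns\leq\mu^2\leq2ns$. At most $ke^{-\eps s/2}$ eigenvalues of $Q$ exceed $(1+\eps)\mu$, and at least $ke^{\eps s/2}$ of them are at least $(1-\eps)\mu$. In particular $\|T\|_*\leq\theta$.

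(iii) In cases (B) and (C) we have $np^2=O(1)$, $p=O(1/r)$ and $d=v+O(1)$. Moreover, with $\omega=r^2\log(2+r^2/d)$,
\begin{equation}\label{sbound}
s\leq(d+r^2+1)\log\frac{d+r^2+1}{d}+2d=O(\omega),
\end{equation}
and $\Pr(\xi\geq d+\eps r^2)\leq e^{-c\omega}$, where $c$ depends only on $\eps$.}

\pf
The binomial law is log-concave, so $F(j)=-\log\Pr(\xi\geq j)$ is convex on the integers. For $a=[d]$ we have $0\leq F(a)\leq\log2$, since the median of $\xi$ is at least $a$. Also $F(\kappa)\leq s<F(\kappa+1)$. Therefore, for integer $y$,
\begin{align*}
F(a+y)&\geq(s-1)\,y/(\kappa+1-a)&&\text{if }y\geq\kappa+1-a,\\
F(a+y)&\leq1+s\,y/(\kappa-a)&&\text{if }0<y\leq\kappa-a.
\end{align*}
Since $\kappa-d\leq r^2$ and $r,s\to\infty$, this gives (i).

The eigenvalues of $Q$ are distributed as $2\xi'-n$, where $\xi'$ is binomial with parameters $n$ and $1/2$. Hoeffding's inequality gives $\mu^2\leq2ns$. The bound $\mu^2\geq cns$ follows from $s\leq n$ and the standard estimate $\Pr(2\xi'-n\geq y)\geq ce^{-Cy^2/n}$ for $0\leq y\leq n/2$. The rest of (ii) is the argument of (i) applied to $\xi'$.

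In cases (B) and (C) we have $r^2\geq p^2\mu^2\geq cnp^2s\geq cnp^2r^2$ and $r^2=O(s)=O(n)$. This proves the first claims of (iii). In particular $Np^n<1$, so $\kappa<n$. Now (\ref{sbound}) follows from $\Pr(\xi=j)\geq(d/j)^je^{-2d}$ with $j=\kappa+1\leq d+r^2+1$. The last claim follows from the Chernoff bound $\Pr(\xi\geq d+y)\leq\exp(-\frac y2\log(1+y/d))$. This proves Lemma 1.

\medskip
We first estimate $W$. Let $B$ be its non-backtracking matrix. It is indexed by the directed edges of $Q^n$, with $B(e,e')=w_{e'}$ if $e'$ starts where $e$ ends and is not the reversal of $e$, and $B(e,e')=0$ otherwise. Eigenvalues are counted with algebraic multiplicity.

\lem{2} {\it Fix $0<\eps<1$ and let $\rho=(v+\eps r^2)^{1/2}$. In cases (A) and (B), the matrix $B$ has $o(k)$ eigenvalues of modulus at least $(1+\eps)\rho$.}

\pf
Let $\delta=\log(1+\eps)$ and $m=\lceil r+2s/\delta\rceil$. Let $\Omega$ be the diagonal matrix with entries $|w_e|^{1/2}$. Schur's inequality for $\Omega B^{m-1}\Omega^{-1}$ shows that the eigenvalues $z_i$ of $B$ satisfy
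$$\sum_i|z_i|^{2m-2}\leq\sum_{e,e'}|w_e||w_{e'}|\Bigl(\sum w_{e_2}\cdots w_{e_{m-1}}\Bigr)^2,$$
where the inner sum is over the non-backtracking walks $e=e_1,e_2,\ldots,e_m=e'$. Expand the square and follow the first walk forwards and the second backwards. We get a closed walk $x_0,\ldots,x_{2m}$ which backtracks only at time $m$. The term has mean zero unless every edge is traversed at least twice. In that case, if the walk has $m-t$ distinct edges, the mean is at most $4(p(1-p))^{m-t}$ in absolute value.

Write the number of vertices of the walk as $m-t-\chi+1$, where $\chi\geq0$. Let $S(\chi,t)$ be the number of such walks up to relabelling of the vertices. Each of them has at most $Nn^{m-t-\chi}$ realizations in $Q^n$. Since $v\leq\rho^2$,
\begin{equation}\label{nb}
\E\sum_i|z_i|^{2m-2}\leq4N\rho^{2m}\sum_{\chi,t}S(\chi,t)\,(p/\rho^2)^\chi\rho^{-2t}.
\end{equation}

We use Lemma 10. In case (A) we have $m=o(\rho^2)$, so by (\ref{E1}) the sum on the right is $O(m^Ce^{\delta m})$. In case (B) we have $m\leq r^2\log^2r$ and $p=O(1/r)$. A geometric mean of (\ref{E1}) and (\ref{E2}), with a small absolute weight $\eta>0$ on the latter, gives
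$$S(\chi,t)\leq m^Ce^{\delta m}(Cm^{5/4})^\chi(Cm^{1-\eta/3})^t.$$
Since $pm^{5/4}/\rho^2\to0$ and $m^{1-\eta/3}/\rho^2\to0$, the sum is again $O(m^Ce^{\delta m})$.

By (\ref{nb}), the expected number of $i$ with $|z_i|\geq e^\delta\rho$ is
$$O(N\rho^2m^Ce^{-\delta m})=O(Ne^{-3\delta m/4})=O(Ne^{-3s/2}),$$
where we used $m\geq r$. This proves Lemma 2.

\medskip
Put $D_x=\sum_yw_{xy}^2$, and let $D$ be the diagonal matrix with these entries.

\lem{3} {\it Fix $0<\eps<1$. In cases (A) and (B), the restriction $Y_\eps$ of $Y$ to the set $\{x:D_x\leq v+\eps r^2\}$ satisfies $\|Y_\eps\|_*\leq2\sigma+4\sqrt\eps$.}

\pf
The weighted Ihara--Bass formula of Watanabe and Fukumizu \cite{WF} states that for $0\leq u<1$,
$$\det(I-uB)=\det M(u)\prod_{e\in E(Q^n)}(1-u^2w_e^2),$$
where $M(u)$ is the symmetric $N\times N$ matrix with entries
$$M(u)(x,y)=-\frac{uw_{xy}}{1-u^2w_{xy}^2}\quad(x\neq y),\qquad
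M(u)(x,x)=1+\sum_y\frac{u^2w_{xy}^2}{1-u^2w_{xy}^2}.$$
We apply a standard continuity argument (see e.g. \cite{SZ}). We have $M(0)=I$. The number of negative eigenvalues of $M(u)$ can grow only at a zero of $\det M$, and by at most the dimension of the kernel, which is at most the order of the zero. Hence for $z>1$ the number of negative eigenvalues of $M(1/z)$ is at most the number of eigenvalues of $B$ in $(z,\infty)$. For $z=(1+\eps)\rho$ this number is $o(k)$ by Lemma 2.

The off-diagonal entries of $zM(1/z)+W$ are at most $w_{xy}^2/(z^2-1)$ in absolute value, and the diagonal ones are at most $z+zD_x/(z^2-1)$. Therefore
$$zM(1/z)\preceq zI+\frac{D}{z-1}-W.$$
It follows that $rY_\eps$ has $o(k)$ eigenvalues above $z+\rho^2/(z-1)\leq(2+\eps)\rho$. Its spectrum is symmetric because $Q^n$ is bipartite. So $\|Y_\eps\|_*\leq(2+\eps)\sqrt{\sigma^2+\eps}$, which proves Lemma 3.

\lem{4} {\it In cases (A) and (B) we have $\|Y\|_*\leq1+\sigma^2$.}

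\pf
In case (A), Bernstein's inequality gives $\Pr(D_x>v+\eps r^2)\leq e^{-cr^2}\leq e^{-2s}$. So Lemma 3 yields $\|Y\|_*\leq2\sigma\leq1+\sigma^2$.

Consider case (B) and fix a small $\eps>0$. In this proof the constants in $O(\eps)$ and $O(\sqrt\eps)$ are absolute. Call $x$ a {\it hub} if $\deg(x)>d+\eps r^2$. Since $D_x=(1-2p)\deg(x)+np^2$, every other vertex has $D_x\leq v+2\eps r^2$. Passing to a subsequence, we define a matrix $X$ and a graph $H$ by
$$X=A,\ H=G\quad\text{if }p\leq n^{-2/3};\qquad X=W,\ H=Q^n\quad\text{if }p>n^{-2/3}.$$
In the first case $p^2\mu^2\leq2n^{-1/3}s=o(r^2)$, so $\|T\|_*=0$. In the second case $n\leq r^7$. In both cases $G\subset H$, the matrix $X$ is supported on the edges of $H$, and $\|X/r-Y\|_*=0$. So it suffices to estimate $X$.

\smallskip
{\it Step 1: exceptional vertices.} Let $\ell=\lceil1/\eps\rceil$, let $L$ be a large integer depending only on $\eps$, and put $R=2L(2\ell+1)$. Call a vertex $y$ exceptional if one of the following holds.

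(a) $\deg(y)>d+(1+\eps)r^2$.

(b) At least $2L$ hubs lie within distance $R$ of $y$ in $H$.

(c) $\sigma>0$, and there is a vertex $z$ within Hamming distance $R$ of $y$ for which at least $\eps^2r^2/R$ of the $G$-neighbours $x$ of $y$ have the following property: $y$ and at least one more $G$-neighbour of $x$ are closer to $z$ than $x$ is, in Hamming distance.

We claim that there are $o(k)$ exceptional vertices. For (a) this follows from Lemma 1(i).

If (b) holds, then $H$ contains a tree with at most $RL$ edges which passes through $y$ and through $L$ hubs of the same parity. The cube has at most $i!\,n^i$ subtrees with $i$ edges through $y$. Hence, for both choices of $H$, the expected number of such trees in $H$ with $L$ marked vertices is $r^{O(RL)}$. Condition on the presence of one tree. Each marked vertex needs at least $d+\eps r^2/2$ further edges to be a hub, and vertices of the same parity share no edge. By Lemma 1(iii), the probability of (b) is at most $r^{O(RL)}e^{-cL\omega}$, with $c$ depending only on $\eps$. Since $s=O(\omega)$ and $\log r=o(\omega)$, this is at most $e^{-2s}$ if $L$ is large enough.

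In (c) we have $\sigma>0$, so $s=O(\omega)=O(r^2)$. For fixed $y$ and $z$, the events that different vertices $x$ have the stated property depend on disjoint sets of edges, and each has probability at most $Rp^2$. As $np\leq2r^2$, the probability of (c) is at most
$$(n+1)^R\Bigl(\frac{enR^2p^2}{\eps^2r^2}\Bigr)^{\eps^2r^2/R}\leq(n+1)^R(Cp)^{\eps^2r^2/R}\leq e^{-2s},$$
because $p=O(n^{-1/2})$. The claim follows.

Let $V'$ be the set of non-exceptional vertices, $X'$ the restriction of $X$ to $V'$, and $X_0$ its restriction to the non-hubs in $V'$. Restrictions are extended by zeros when necessary. We have $\|X/r\|_*=\|X'/r\|_*$, and by Lemma 3,
\begin{equation}\label{X0}
\|X_0/r\|_*\leq2\sigma+O(\sqrt\eps).
\end{equation}

\smallskip
{\it Step 2: the case $\sigma=0$.} Let $F$ be a subgraph of $H[V']$ of maximum degree at most $K$. Its edges between hubs form a graph of maximum degree less than $2L$. Let $M$ be the matrix of its edges from hubs to non-hubs. Two vertices of the cube have at most two common neighbours, so by (b) the row sums of $MM^t$ are at most $K+4L$. Thus the edges of $F$ that meet a hub form a graph of norm at most $2L+\sqrt{K+4L}$.

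Apply this to $F=G[V']$ with $K=d+(1+\eps)r^2$. If $X=W$, apply it also to $F=Q^n[V']$ with $K=n$, and recall that $p\sqrt n=O(1)$. We get $\|X'-X_0\|\leq(1+\eps)r$. With (\ref{X0}) this gives $\|Y\|_*\leq1+O(\sqrt\eps)$.

\smallskip
{\it Step 3: the case $\sigma>0$.} Let $b(x)$ be the distance in $H[V']$ from $x$ to the set of hubs, possibly infinite. Let $X_U$ be the restriction of $X$ to $U=\{x\in V':b(x)\leq\ell\}$. We first show that
\begin{equation}\label{XU}
\|X_U\|\leq(1+\sigma^2+O(\eps))\,r.
\end{equation}
Consider a component $\Gamma$ of $H[U]$ and a hub $z$ in it. If we join two hubs of $\Gamma$ whenever their distance in $H$ is at most $2\ell+1$, we get a connected graph. Since $z$ does not satisfy (b), it follows that $\Gamma$ has fewer than $2L$ hubs and lies within distance $R$ of $z$.

Each edge of the cube has a near and a far end with respect to the Hamming distance from $z$. Call an edge of $G[\Gamma]$ regular if its far end is not a hub and is the far end of no other edge of $G$. A vertex of $\Gamma$ is the far end of at most $R$ irregular edges. By (c), it is the near end of at most $\eps^2r^2/R+2L$ of them. So the irregular edges form a graph of norm at most $2(\eps^2r^2+2LR)^{1/2}\leq3\eps r$. In the same way the restriction of $pQ$ to $\Gamma$ has norm at most $2p\sqrt{nR}=O(1)$.

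For a regular edge with far end $x$ and near end $y$, use $2|f(x)f(y)|\leq rf(x)^2+f(y)^2/r$. A non-hub is the far end of at most one regular edge, and a hub of none. So the regular edges form a graph of norm at most
$$\max\Bigl(r+\frac{d+\eps r^2}{r},\ \frac{d+(1+\eps)r^2}{r}\Bigr)=(1+\sigma^2+\eps+o(1))\,r.$$
As $X_U$ is block diagonal over the components $\Gamma$, this proves (\ref{XU}).

We combine (\ref{X0}) and (\ref{XU}) by a discrete version of the IMS localization formula \cite{Si}. Let $\alpha(x)=\frac\pi2\min(b(x)/\ell,1)$. Let $\varphi$ and $\psi$ be the diagonal matrices with entries $\cos\alpha(x)$ and $\sin\alpha(x)$, and let $\Sigma$ be the diagonal matrix with entries $(-1)^{b(x)}$ on $U$. The function $b$ changes by at most one along an edge of $H[V']$. Comparing entries, we find
$$X'=\varphi X_U\varphi+\psi X_0\psi+\tfrac12\bigl(1-\cos\tfrac{\pi}{2\ell}\bigr)(X_U-\Sigma X_U\Sigma).$$
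The last term has norm $O(\eps)r$, and $\|\varphi f\|^2+\|\psi f\|^2=\|f\|^2$. Require $\psi f$ to be orthogonal to the $o(k)$ eigenvectors of $X_0$ excluded by (\ref{X0}). Since $2\sigma\leq1+\sigma^2$, we then have
$$(X'f,f)\leq(1+\sigma^2+O(\sqrt\eps))\,r\|f\|^2.$$
The spectrum of $X'$ is symmetric, so $\|Y\|_*\leq1+\sigma^2+O(\sqrt\eps)$. Letting $\eps\to0$ proves Lemma 4.

\medskip
Next we show that on the extreme eigenspaces of $Q$ a polynomial in $Y$ acts almost as a scalar. Write $\langle g\rangle$ for the integral of $g$ against the semicircle law of variance $\sigma^2$. This law is supported on $[-2\sigma,2\sigma]$ and is the point mass at zero if $\sigma=0$.

\lem{5} {\it Fix $0<\eps<1/2$, and let $P$ be the spectral projection of $Q$ onto the eigenvalues of modulus at least $\eps\mu$. Then for every fixed polynomial $g$,
$$\|Pg(Y)P-\langle g\rangle P\|_*=0.$$}

\pf
The range of $P$ is spanned by a set of characters of the cube. By Hoeffding's inequality and Lemma 1(ii), the density of this set is $\tau\leq2e^{-\eps^2\mu^2/2n}\leq e^{-cs}$.

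If $f$ is supported in a Hamming ball of radius $b$, then its Fourier transform $\hat f$ is, up to signs, a polynomial of degree at most $b$ on the dual cube. Bonami's inequality \cite[Chapter 9]{OD} gives $\|\hat f\|_4\leq3^{b/2}\|\hat f\|_2$ for the uniform probability measure. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{unc}
\|Pf\|^2\leq3^b\tau^{1/2}\|f\|^2.
\end{equation}

By Lemma 9(i), it suffices to show that $Z=P(Y^j-\E Y^j)P$ satisfies $\|Z\|_*=0$ for each fixed $j\geq1$. We use the matrix Efron--Stein inequality of Paulin, Mackey and Tropp \cite[Theorem 4.2]{PMT}. It says that for every integer $q\geq1$,
$$\E\tr Z^{2q}\leq(4q-2)^q\,\E\tr V^q,\qquad V=\frac12\sum_e\E\bigl[(Z-Z^{(e)})^2\mid G\bigr],$$
where $Z^{(e)}$ is obtained by resampling the edge $e$. Given $G$, resampling changes the state of $e$ with probability $|w_e|$. Let $Y_e$ be the matrix $Y$ with that state reversed. Then $Y_e-Y=\pm J_e/r$, where $J_e$ is the adjacency matrix of the single edge $e$. Since $Y_e^j-Y^j=\sum_{a+b=j-1}Y^a(Y_e-Y)Y_e^b$, we obtain
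$$V\preceq\frac j{2r^2}\sum_{a+b=j-1}\ \sum_e|w_e|\,PY^a\bigl(J_eY_e^bPY_e^bJ_e\bigr)Y^aP.$$
The matrix in parentheses is positive semidefinite and is supported on the two ends $x,y$ of $e$. By (\ref{unc}) its trace is at most $3^b\tau^{1/2}\zeta_{e,b}$, where $\zeta_{e,b}=Y_e^{2b}(x,x)+Y_e^{2b}(y,y)$. Therefore
$$V\preceq C\tau^{1/2}\sum_{a+b=j-1}PY^a\Theta_bY^aP,$$
where $\Theta_b$ is diagonal with $\Theta_b(x,x)=r^{-2}\sum_{e\ni x}|w_e|\zeta_{e,b}$.

Every fixed moment of $\Theta_b(x,x)$ is bounded. Indeed, expand its $q$-th power, and in the term indexed by $e_1,\ldots,e_q$ condition on the states of these edges. We have $(Y_e^{2b}(x,x))^q\leq Y_e^{2bq}(x,x)$ by Jensen's inequality. So H\"older's inequality and Lemma 9(ii) bound the conditional mean of $\prod_i\zeta_{e_i,b}$ by a constant. What remains is
$$r^{-2q}\,\E\Bigl(\sum_{e\ni x}|w_e|\Bigr)^q\leq Cr^{-2q}(1+v)^q\leq C.$$
By H\"older's inequality for Schatten norms and Lemma 9(ii),
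$$\E\tr(Y^a\Theta_bY^a)^q\leq(\E\tr Y^{4aq})^{1/2}(\E\tr\Theta_b^{2q})^{1/2}\leq CN.$$
Hence $\E\tr Z^{2q}\leq CN\tau^{q/2}\leq CNe^{-2s}$ for a large fixed $q$. This gives $\|Z\|_*=0$ and proves Lemma 5.

\medskip
Let $T'$ be obtained from $T$ by replacing the eigenvalues above $1$ by $1$ and those below $-1$ by $-1$. By Lemma 1(ii), $\|T-T'\|_*=0$. For $P$ as in Lemma 5, the matrix $T'$ commutes with $P$ and $\|T'(I-P)\|\leq\eps$.

\lem{6} {\it For every $t>1+\sigma^2$ we have $\lambda_k\leq tr$ with probability tending to one.}

\pf
In case (C), the bound (\ref{sbound}) implies $\log(1/d)\gg\log r$, and then $s\leq(1+o(1))r^2\log(1/d)$. Let $j=\lceil(1+\eps)r^2\rceil$. A vertex belongs to at most $j!\,n^j$ connected subgraphs of the cube with $j$ edges. So the expected number of vertices in components of $G$ with at least $j$ edges is at most
\begin{equation}\label{comp}
Nj!\,d^j,
\end{equation}
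which is less than $Ne^{-(1+\eps/2)s}$. A bipartite graph with at most $j$ edges has no eigenvalue above $\sqrt j$. Thus $\lambda_k\leq\sqrt j$ with probability tending to one, which suffices.

In cases (A) and (B), fix $1+\sigma^2<z'<z<t$. Let $Y'$ be obtained from $Y$ by replacing the eigenvalues outside $[-z',z']$ by zero. By Lemma 4, the matrix $Y-Y'$ has rank $o(k)$, and so does $g(Y)-g(Y')$ for any polynomial $g$. Approximating $(z-x)^{-1}$ by polynomials uniformly on $[-z',z']$, we get from Lemma 5
$$\|P(z-Y')^{-1}P\|_*\leq\langle(z-x)^{-1}\rangle=\frac2{z+\sqrt{z^2-4\sigma^2}}<1.$$
The last inequality holds because the fraction equals $1$ at $z=1+\sigma^2$.

The matrix $(z-Y')^{-1/2}P(z-Y')^{-1/2}$ has the same non-zero eigenvalues as $P(z-Y')^{-1}P$. Hence $Y'+P$ has $o(k)$ eigenvalues above $z$. Since $T'\preceq P+\eps I$, the matrix $A/r=Y+T$ has $o(k)$ eigenvalues above $z+2\eps$. Taking $\eps$ small proves Lemma 6.

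\lem{7} {\it Suppose that $\theta=1$ or $\sigma=1$. For every $t<1+\sigma^2$ we have $\lambda_k\geq tr$ with probability tending to one.}

\pf
Fix a polynomial $g$ with $\langle g^2\rangle=1$, and then a small $\eps$. Let $\mathcal L$ be the span of the eigenvectors of $Q$ with eigenvalues at least $(1-\eps)\mu$. It lies in the range of $P$, and $\dim\mathcal L\gg k$ by Lemma 1(ii). Apply Lemma 5 to $g$, $g^2$ and $xg^2$. We find a subspace of $\mathcal L$ of codimension $o(k)$ in which every unit vector $f$ and its image $h=g(Y)f$ satisfy
$$\|Ph-\langle g\rangle f\|\leq\eps,\qquad\bigl|\|h\|^2-1\bigr|\leq\eps,\qquad|(Yh,h)-\langle xg^2\rangle|\leq\eps.$$
In particular $f\mapsto h$ is injective on this subspace, and
$$(T'h,h)=(T'Ph,Ph)+O(\eps)=\langle g\rangle^2(T'f,f)+O(\eps)\geq\theta\langle g\rangle^2-O(\eps).$$
By the min-max principle and $\|T-T'\|_*=0$, with probability tending to one
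$$\lambda_k/r\geq\langle xg^2\rangle+\theta\langle g\rangle^2-O(\eps).$$

If $\sigma=0$, take $g=1$. Otherwise take $g=\sum_{i=0}^\ell u_iU_i(x/2\sigma)$, where $U_i$ are the Chebyshev polynomials of the second kind and $u$ is the unit vector proportional to $(1,\sigma,\ldots,\sigma^\ell)$. Then
$$\langle xg^2\rangle+\theta\langle g\rangle^2=2\sigma\sum_{i<\ell}u_iu_{i+1}+\theta u_0^2\ \longrightarrow\ 2\sigma^2+\theta(1-\sigma^2)=1+\sigma^2$$
as $\ell\to\infty$. This proves Lemma 7.

\lem{8} {\it The conclusion of Lemma 7 also holds if $\theta<1$ and $\sigma<1$.}

\pf
We may assume $t>0$. Now $r^2=\kappa-d$. Bernstein's inequality gives $e^{-s}\leq\Pr(\xi\geq\kappa)\leq e^{-3r^2/8}$. So we are in case (B) or (C), and $d/r^2\to\sigma^2$.

Fix an integer $\ell$ and a small $\eps$, to be chosen below. Call $x$ good if $d+(1-\eps)r^2\leq\deg(x)\leq3r^2$, and every other vertex within distance $\ell$ of $x$ in $G$ has degree within $\eps r^2$ of $d$. By Lemma 1(i), the first condition has probability at least $\frac12e^{-(1-\eps/2)s}$. Condition on any state of the edges at $x$ that satisfies it. The expected number of paths of length at most $\ell$ from $x$ is then $r^{O(\ell)}$. Given such a path, the states of at most two edges at its last vertex are known. So the second condition fails with probability at most $r^{O(\ell)}e^{-cr^2}=o(1)$.

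The expected number of good vertices is thus at least $\frac13ke^{\eps s/2}\geq\frac13N^{\eps/2}$. Vertices at Hamming distance greater than $2\ell+1$ are good independently of each other. By Chebyshev's inequality, with probability tending to one there are at least $\frac14ke^{\eps s/2}$ good vertices.

Let $A'$ be the restriction of $A$ to the vertices of degree at most $3r^2$, so that $\|A'\|\leq3r^2$. For a good $x$, count only those closed walks from $x$ which lift to closed walks in the universal cover of $G$. Up to depth $\ell$ in this cover, the root has at least $d+(1-\eps)r^2$ children and each other vertex has at least $d-\eps r^2-1$. Hence
$$r^{-2\ell}(A')^{2\ell}(x,x)\geq J_\eps^{2\ell}(0,0)-o(1),$$
where $J_\eps$ is the Jacobi matrix on $\{0,1,2,\ldots\}$ with zero diagonal whose first off-diagonal entry is $(1+\sigma^2-\eps)^{1/2}$ and whose other off-diagonal entries are $\max(\sigma^2-\eps,0)^{1/2}$.

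The vector $((1+\sigma^2)^{-1/2},1,\sigma,\sigma^2,\ldots)$ is a square summable eigenvector of $J_0$ with eigenvalue $1+\sigma^2$. So $J_0^{2\ell}(0,0)\geq c(1+\sigma^2)^{2\ell}$ with $c$ independent of $\ell$. We can therefore choose $\ell$, and then $\eps$, so that $(A')^{2\ell}(x,x)\geq2(tr)^{2\ell}$ for all good $x$.

Let $\Pi$ be the spectral projection of $A'$ onto the eigenvalues of modulus greater than $tr$. Then $(A')^{2\ell}(x,x)\leq(tr)^{2\ell}+(3r^2)^{2\ell}\Pi(x,x)$, so $\Pi(x,x)\geq(t/3r)^{2\ell}$ for good $x$. Since $s\geq3r^2/8$, we get
$$\tr\Pi\geq\tfrac14(t/3r)^{2\ell}ke^{\eps s/2}\geq2k.$$
Half of these eigenvalues are positive, and interlacing gives $\lambda_k\geq tr$. This proves Lemma 8.

\medskip
Lemmas 6--8 establish (\ref{goal}), and we can now prove part (i) of the Theorem. Take any sequence $k=k(n)\leq k_0$. Parts (i) and (ii) of Lemma 1 show that $r_{k'}\sim r_k$, and hence $\Lambda_{k'}\sim\Lambda_k$, whenever $k/2\leq k'\leq2k$.

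The sum $F_j=\lambda_1+\ldots+\lambda_j$ is the maximum of $\tr(\Pi A)$ over the orthogonal projections $\Pi$ of rank $j$. So it is a convex function of the edge indicators with Lipschitz constant $\sqrt{2j}$. By Talagrand's inequality \cite{T}, it differs from its median by more than $u$ with probability at most $4e^{-u^2/8j}$. With $j=[k/2]$ and $F_0=0$ we have
$$\lambda_{2k}\leq\frac{F_{2k}-F_k}{k}\leq\lambda_k\leq\frac{F_k-F_j}{k-j}\leq\lambda_{j+1}.$$
Each of the two averages lies within $\eps\Lambda_k/2$ of a deterministic number, except with probability $8\exp(-c\eps^2k\Lambda_k^2)=o(1)$, where $c$ is absolute. By (\ref{goal}) for $2k$ and $j+1$, both deterministic numbers are $(1+o(1))\Lambda_k$; to see this, apply the preceding sentence with arbitrarily small $\eps$. This gives the probability bound in (i). It is uniform in $k\leq k_0$ because the sequence $k(n)$ was arbitrary. The last assertion of (i) follows from $\sum_k\exp(-ck\Lambda_{k_0}^2)\to0$.

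For part (ii), write $\E A^{2j}(x,x)$ as a sum over closed walks, where a walk with $i$ distinct edges has weight $p^i$. Every coordinate direction is used an even number of times. The walks that use $i<j$ directions contribute $O(d^i)=o(d^j)$. Each of the others defines a pairing $\pi$ of the $2j$ steps. The two steps of a pair use the same edge if and only if this pair crosses no other pair. If $\nu(\pi)$ is the number of such pairs, then
$$d^{-j}\,\E A^{2j}(x,x)\to\sum_\pi p_0^{\,j-\nu(\pi)},$$
and the odd moments vanish. Moments of this form appear in \cite{BS}.

Group the pairs of $\pi$ into components connected by crossings. This gives a non-crossing partition, and shows that the limit has second free cumulant $1$ and, for $i\geq2$, free cumulant of order $2i$ equal to $p_0^i$ times the number of connected pairings of $2i$ points. The case $p_0=1$ is the standard Gaussian law. So in general we have the free cumulants of the stated convolution. The moments are at most the Gaussian ones, and therefore determine the limit. Finally, changing the edges at one vertex changes $A$ by a matrix of rank at most two. Exposing the even vertices one by one, we see from Azuma's inequality that the empirical distribution function is concentrated around its mean.

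For part (iii), the bound (\ref{comp}) shows that the components with more than $j$ edges contain $O(Nd^{j+1})$ vertices in expectation. The other components have no eigenvalue above $\sqrt j$, which gives the upper bound. The number of even vertices of degree $j$ is binomial with mean of order $Nd^j$. If $k\ll Nd^j$, then with probability tending to one at least $k$ of them lie in components with at most $j$ edges. These components are distinct stars with $j$ edges, and each has the eigenvalue $\sqrt j$.

The proof of the Theorem is complete.

\section{Auxiliary Results}

The {\it shape} of a walk is the walk considered up to relabelling of its vertices. We begin with walks of bounded length, keeping the notation of Section 2.

\lem{9} {\it Let $j$ and $q$ be fixed.

(i) $\|\E Y^j-\langle x^j\rangle I\|\to0$.

(ii) The conditional mean of $Y^{2j}(x,x)$, given the states of any $q$ edges, is bounded by a constant depending only on $j$ and $q$.}

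\pf
Only the walks that traverse each of their edges at least twice contribute to $\E Y^j$. Those which start at $x$ and have a given shape with $\nu$ vertices contribute at most $r^{-j}v^{\nu-1}\leq r^{2(\nu-1)-j}$ to the sum of the absolute values in row $x$. This tends to zero unless $\nu-1=j/2$. In that case the walk is closed and traverses each edge of a tree exactly twice. The number of such shapes is the Catalan number of index $j/2$, and each contributes $\sigma^j+o(1)$ to the diagonal entry. The norm of a symmetric matrix is at most its largest absolute row sum, so (i) follows.

In (ii), a contributing walk traverses each edge other than the prescribed ones at least twice or not at all. So at most $j$ steps use such an edge for the first time. Each of these steps has at most $n$ choices and brings a factor of at most $p(1-p)$. Every other step has at most $q+2j$ choices. The total is at most $Cr^{-2j}(1+v)^j\leq C$. This proves Lemma 9.

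\medskip
We turn to long walks. As in Lemma 2, let $S(\chi,t)$ be the number of shapes of closed walks $x_0,\ldots,x_{2m}$ in $Q^n$ which have $m-t$ edges and $m-t-\chi+1$ vertices, traverse each of their edges at least twice, and satisfy $x_{i-1}\neq x_{i+1}$ for $0<i<2m$, $i\neq m$.

\lem{10} {\it There is an absolute constant $C$ such that for $m\geq2$ and $0<\delta<1$,
\begin{align}
S(\chi,t)&\leq m^Ce^{\delta m}(C\delta^{-3}m)^\chi(Cm)^t,\label{E1}\\
S(\chi,t)&\leq m^{C(\chi+1)}(8m)^{2t/3}.\label{E2}
\end{align}}

\pf
Let $\Gamma$ be the graph traced by the walk. Call a vertex special if it is $x_0$, $x_m$, or has degree at least three in $\Gamma$. All other vertices have degree two. The sum of $\deg_\Gamma(x)-2$ over all vertices is $2\chi-2$, so there are at most $2\chi+2$ special vertices. They cut $\Gamma$ into at most $3\chi+1$ paths or cycles, which we call threads. When the walk enters a thread it follows it to the end.

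To prove (\ref{E1}) we first count all shapes, in a complete graph, of closed walks of length $2m'$ with $\nu$ vertices that traverse each of their edges at least twice. Following \cite{BvH}, we compare with a small Wigner matrix. Let $Z$ be a symmetric matrix of size $M=2m'$ with zero diagonal, whose entries above the diagonal are independent and equal $2$ with probability $1/3$ and $-1$ otherwise. They have mean zero and all higher moments at least one. So each shape contributes at least $M!/(M-\nu)!\geq(M/e)^\nu$ to $\E\tr Z^M$, and no walk contributes a negative amount.

The standard tail bound $\Pr(\|Z\|>C(\sqrt M+u))\leq4e^{-u^2}$ (see \cite[Section 4.4]{V}) gives $\E\tr Z^M\leq M(CM)^{m'}$. So the number of these shapes is at most
\begin{equation}\label{wig}
C^{m'}(m')^{m'-\nu+1}.
\end{equation}

Now shorten every thread of $\Gamma$ of length more than four to length three or four, keeping its parity. The result is a closed walk of some length $2m'\leq2m$ in a simple graph. It has the same $\chi$, and it has $m'-t'\leq4(3\chi+1)$ edges, where $t'\leq t$. Thus $m'\leq12\chi+4+t$, and the exponent $m'-\nu+1$ in (\ref{wig}) equals $\chi+t'$. Summing over $m'$ and $\nu$, we find at most $m^CC^{\chi+t}m^{\chi+t}$ shortened shapes.

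The original shape is determined by the shortened one, the position of $x_m$ in it, and the lengths of the threads. The number of choices for these lengths is at most $\sum_{i\leq3\chi}\binom mi\leq\delta^{-3\chi}(1+\delta)^m$. This proves (\ref{E1}).

The bound (\ref{E2}) uses the geometry of the cube. By listing the ends and lengths of the threads, we see that there are at most $m^{C(\chi+1)}$ choices of $(\Gamma,x_0,x_m)$ up to isomorphism. Fix one of them, together with an embedding in $Q^n$.

From any vertex there are at most $8m$ non-backtracking walks of length three in $\Gamma$. Indeed, if the three directions are distinct, then the walk is one of at most six with the same last vertex, and there are at most $m$ possible last vertices. Otherwise the third direction equals the first. The walk is then determined by its first two steps, for which there are at most $2m$ choices. Shorter walks also number at most $2m$.

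Encode each half of our walk as follows. At a special vertex, record the next three steps as one block, or fewer steps if the half ends earlier. After a block, the steps are forced until the next special vertex is reached. Blocks use only the first three and the last three edges of threads. There are at most $6(3\chi+1)$ such edges. Every edge of $\Gamma$ is traversed at least twice, and there are $2t$ further traversals in all. So these edges are traversed at most $12(3\chi+1)+2t$ times, and there are at most $4(3\chi+1)+2t/3+2$ blocks. Each block has at most $8m$ choices, which gives (\ref{E2}). This proves Lemma 10.

\section{Concluding Remarks}

The Theorem gives only the leading term of $\lambda_k$, and our proof yields no rate for the error. It is natural to ask in which range of $k$ one has $\lambda_k=\Lambda_k+O(1)$. The local statistics of the eigenvalues, a problem raised in \cite{S} and \cite{SS}, are not addressed here. In the windows where $np\to0$ and $k$ is of order $2^n(np)^j$, part (iii) only places $\lambda_k$ between $\sqrt{j-1}$ and $\sqrt j$.

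The test vectors of Lemmas 7 and 8 suggest a description of the eigenvectors. We expect that most eigenvectors with index of order $k$ are localized near vertices of large degree when $\kappa_k-np$ is the dominant term in (\ref{def}), and are spread over many vertices when $p^2\mu_k^2$ dominates. It would also be interesting to know for which other regular graphs formula (\ref{def}) remains valid, with $\mu_k$ and $\kappa_k$ defined from the host graph.

\end{document}
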